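\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\dex}{\de x}
\newcommand{\deH}{\de\mathcal{H}^{n-1}}

\title[The sharp balance condition for local boundedness]{The sharp balance condition for the local boundedness of weak solutions under unbalanced Orlicz growths}
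\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study elliptic equations in divergence form with no variational or monotone structure. Under $p,q$-growth in dimension $n\ge3$, we prove that all $W^{1,q}_{\mathrm{loc}}$ solutions are locally bounded if and only if either $q>n-1$, or $q\le\frac{n-1}{n-2}p$ and $(p,q)\neq(n-2,n-1)$. The previously known bound was $q\le\frac{n}{n-1}p$. The result follows from a criterion for general Young functions, which contains a recent theorem of Giannone, needs no $\Delta_2$-condition, and admits larger reaction terms. We also prove that the criterion is necessary for doubling growths, apart from certain oscillating ones.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how far apart ellipticity and growth may be if the weak solutions to
\begin{equation}\label{equation}
-\Div(\A(x,\nabla u))=f(x,u)\quad\text{in}\ \Omega
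\end{equation}
are to be locally bounded. Here $\Omega\subset\R^n$ is open, $n\ge2$, and the Carath\'eodory maps $\A$ and $f$ are subject to size conditions only. The model is the $p,q$-growth condition
\begin{equation}\label{pq}
\A(x,\xi)\cdot\xi\ge|\xi|^p-c,\qquad|\A(x,\xi)|\le c(|\xi|^{q-1}+1),\qquad 1\le p\le q.
\end{equation}

For $p=q$, local boundedness belongs to the classical theory \cite{DG,LU}. For minimizers of convex integrals with $p,q$-growth the optimal range is known as well. Hirsch and Sch\"affner \cite{HS} proved local boundedness for $\frac1q\ge\frac1p-\frac1{n-1}$, matching the counterexamples of Giaquinta \cite{Giaq} and Marcellini \cite{Mar}. Cianchi and Sch\"affner \cite{CS} extended this result to Orlicz growths. Both papers use Sobolev inequalities on selected spheres, following Bella and Sch\"affner \cite{BS}.

Without variational structure, solutions under \eqref{pq} are taken in $W^{1,q}_{\mathrm{loc}}(\Omega)$. Cupini, Marcellini and Mascolo \cite{CMM} showed that they are locally bounded if $q<\frac{n}{n-1}p$. Giannone \cite{Gi} reached the endpoint $q=\frac{n}{n-1}p$ for $p<n-1$, as a case of a theorem on fields satisfying
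\[
\A(x,\xi)\cdot\xi\ge A(|\xi|),\qquad|\A(x,\xi)|\le b(|\xi|),
\]
where $A$ and $B$ are Young functions and $b=B'$. To our knowledge, that is the best result available, and the optimal range had not been identified even for powers.

We show that, for $n\ge3$ and $f=0$, condition \eqref{pq} forces local boundedness if and only if
\begin{equation}\label{range}
q>n-1,\qquad\text{or}\qquad q\le\frac{n-1}{n-2}\,p\ \ \text{and}\ \ (p,q)\ne(n-2,n-1).
\end{equation}
In dimension three, the only pair that allows unbounded solutions is therefore $(p,q)=(1,2)$. For $1<p<n-2$, the threshold is strictly smaller than the variational one. For general Young functions, we prove local boundedness if either
\[
\int^\infty b(y)^{-\frac1{n-2}}\de y<\infty\qquad\text{or}\qquad b(t)\Big(\int^t b(y)^{-\frac1{n-2}}\de y\Big)^{\frac{n-2}{n-1}}\le cA(t)\quad\text{for large}\ t.
\]
For doubling $B$, this alternative is also necessary whenever $tA(t)/B(t)$ is eventually monotone, and for every $A$ if the upper index of $B$ is less than $n-1$.

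The gain comes from the integrability of $\nabla u$ that is built into the definition of a solution. That a priori information can relax gap bounds is familiar from other problems; see, for instance, \cite{DM}.

\subsection{Organization of the paper} Section \ref{background} fixes notation. Section \ref{results} contains the statements, a comparison with \cite{Gi}, and examples, including the derivation of \eqref{range}. Section \ref{lemmas} provides three lemmas. Sufficiency is proved in Section \ref{sufficiency} and necessity in Section \ref{necessity}.

\section{Background}\label{background}
Proofs of the facts on Orlicz spaces listed here can be found in \cite{RR}.

\subsection{Young functions} By a Young function we mean a convex function $B\colon[0,\infty)\to[0,\infty)$ with $B(0)=0$ and $B\not\equiv0$. We write $b$ for its left derivative, with $b(0)=0$, and set $b^{-1}(y)=\inf\{t\ge0:b(t)\ge y\}$. The conjugate $\widetilde B(y)=\sup_{t\ge0}(ty-B(t))$ may take the value $\infty$. One has
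\begin{equation}\label{young}
B(t)\le tb(t)\le B(2t),\qquad\widetilde B(b(t))\le tb(t),\qquad t\le B^{-1}(t)\widetilde B^{-1}(t)\le2t.
\end{equation}
We write $B\in\Delta_2$ if $B(2t)\le cB(t)$ for large $t$. In that case $tb(t)\le qB(t)$ for some $q$ and all large $t$. The upper index $I_\infty(B)$ is the infimum of the exponents $q$ for which $B(T)\le c(T/t)^qB(t)$, with some constant $c$, whenever $T\ge t$ and $t$ is large. For $m>1$ we set $m'=\frac m{m-1}$.

\subsection{Orlicz and Orlicz-Sobolev spaces} A function $v$ lies in $L^B$ if $B(c|v|)$ is integrable for some $c>0$, and in $W^1L^B$ if $v,|\nabla v|\in L^B$. We denote by $\B_\rho$ the ball of radius $\rho$ centered at $0$, and by $\Sph_\rho$ its boundary. We work with Borel representatives. If $v\in W^{1,1}(\B_1)$, then $v\in W^{1,1}(\Sph_\rho)$ for a.e.\ $\rho$, with tangential gradient bounded by $|\nabla v|$.

Let $X$ be a ball or a sphere of dimension $m\ge2$, and let $|\cdot|$ be its $m$-dimensional measure. The relative isoperimetric inequality states that
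\begin{equation}\label{iso}
|U|^{1/m'}\le c_m\operatorname{Per}(U;X)\qquad\text{if}\ |U|\le|X|/2.
\end{equation}
If $v\in W^{1,1}(X)$, $|\{v>0\}|\le|X|/2$, $1\le p<m$ and $\theta>0$, the Sobolev-Poincar\'e inequality for $\min\{v_+,\theta\}$ gives
\begin{equation}\label{sob}
\theta^p|\{v\ge\theta\}|^{1-\frac pm}\le c(m,p)\int_{\{0<v<\theta\}}|\nabla v|^p.
\end{equation}
Neither constant depends on the radius of $X$.

\section{Main results}\label{results}
\subsection{Setting of the problem} Let $A$ and $B$ be Young functions, let $\phi,\psi\ge0$ be measurable, and let $e\colon[0,\infty)\to[0,\infty)$ be non-decreasing. For a.e.\ $x\in\Omega$ and all $\xi\in\R^n$, $z\in\R$, we assume
\begin{equation}\label{structure}
\A(x,\xi)\cdot\xi\ge A(|\xi|)-\psi(x),\qquad|\A(x,\xi)|\le b(|\xi|)+\phi(x),\qquad|f(x,z)|\le\psi(x)+e(|z|).
\end{equation}
We further assume that there are $p\in[1,n)$, $s\in(\frac np,\infty)$ and $\lambda>0$ with
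\begin{equation}\label{data}
\liminf_{t\to\infty}\frac{A(t)}{t^p}>0\qquad\text{and}\qquad\psi,\ A\circ b^{-1}(\lambda\phi)\in L^s_{\mathrm{loc}}(\Omega).
\end{equation}

The balance conditions involve the functions
\begin{equation}\label{defH}
\beta=1+b,\qquad H_m(t)=\Big(\int_0^t\beta(y)^{-\frac1{m-1}}\de y\Big)^{1/m'}\quad(m\ge2).
\end{equation}
Since $\beta\ge1$ is non-decreasing, $H_m^{m'}$ is concave and $t\beta(t)^{-\frac1{m-1}}\le H_m(t)^{m'}\le t$. Hence
\begin{equation}\label{propH}
\Big(\frac t{H_m(t)}\Big)^m\le t\beta(t)\le\big(\beta(t)H_m(t)\big)^{m'},\qquad H_m(\mu t)\le\mu^{1/m'}H_m(t)\quad\text{for}\ \mu\ge1.
\end{equation}
If $H_n$ is bounded, then $W^1L^B_{\mathrm{loc}}\subset L^\infty_{\mathrm{loc}}$ by Lemma \ref{decay}, and there is nothing to prove. We therefore suppose that $H_n$ is unbounded, and require that for some $L\ge1$
\begin{equation}\label{reaction}
z\,e(z)\le L\,A\big(H_n^{-1}(Lz)\big)\quad\text{for large}\ z.
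\end{equation}

\subsection{Definition of weak solution}
\begin{deff}\label{solution}
A weak solution to \eqref{equation} is a function $u\in W^1L^B_{\mathrm{loc}}(\Omega)$ such that $\A(\cdot,\nabla u)\in L^{\widetilde B}_{\mathrm{loc}}(\Omega)$, $f(\cdot,u)\in L^1_{\mathrm{loc}}(\Omega)$, and
\begin{equation}\label{weak}
\int_\Omega\A(x,\nabla u)\cdot\nabla v\dex=\int_\Omega f(x,u)v\dex
\end{equation}
for every bounded $v\in W^1L^B(\Omega)$ with compact support.
\end{deff}
If $B\in\Delta_2$ and $\phi\in L^{\widetilde B}_{\mathrm{loc}}(\Omega)$, the requirement on $\A(\cdot,\nabla u)$ follows from \eqref{young}. Both properties hold in the setting of \cite{Gi}, so the solutions considered there are covered by Definition \ref{solution}. It suffices to check \eqref{weak} for $v\in C^\infty_c(\Omega)$. Indeed, for the mollifications $v_\eps$ of a general $v$, the products $|\A(\cdot,\nabla u)||\nabla v_\eps|$ are equi-integrable by the inequalities of Young and Jensen.

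\subsection{Statement of the main results} We consider the two alternatives
\begin{gather}
n=2,\quad\text{or}\quad n\ge3\ \text{and}\ H_{n-1}\ \text{is bounded};\label{first}\\
n\ge3,\quad H_{n-1}\ \text{is unbounded},\quad\text{and}\quad\liminf_{t\to\infty}\frac{A(t)}{b(t)H_{n-1}(t)}>0.\label{second}
\end{gather}

\begin{thm}\label{main}
Assume \eqref{structure}, \eqref{data} and \eqref{reaction}. If \eqref{first} or \eqref{second} holds, then every weak solution to \eqref{equation} is locally bounded in $\Omega$.
\end{thm}

For the converse we assume
\begin{equation}\label{compatible}
n\ge3,\qquad B\in\Delta_2,\qquad A(t)\le tb(t)\quad\text{for large}\ t.
\end{equation}
The last inequality just makes the two model bounds on $\A$ compatible.

\begin{thm}\label{converse}
Assume \eqref{compatible}, and suppose that
\begin{equation}\label{failure}
\limsup_{h\to\infty}\ h^{-\frac{n-1}{n-2}}\int_{\{t>0\,:\,A(t)\le hb(t)\}}\beta(t)^{-\frac1{n-2}}\de t=\infty.
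\end{equation}
Let $Q=(-1,1)^{n-1}\times(0,1)$. Then there are constants $t_0,c$ and a Carath\'eodory map $\A\colon Q\times\R^n\to\R^n$ with
\begin{equation}\label{exact}
\A(x,\xi)\cdot\xi\ge A(|\xi|)\ \ \text{for}\ |\xi|\ge t_0,\qquad|\A(x,\xi)|\le b(|\xi|)+c\ \ \text{for all}\ \xi,
\end{equation}
such that $\Div(\A(x,\nabla u))=0$ has a weak solution $u\in W^1L^B(Q)$ which is not locally bounded.
\end{thm}

\begin{cor}\label{iff}
Assume \eqref{compatible} and at least one of the following:
\begin{itemize}
\item[$(i)$] $I_\infty(B)<n-1$;
\item[$(ii)$] $tA(t)/B(t)$ is monotone for large $t$;
\item[$(iii)$] $A(t)/(b(t)H_{n-1}(t))$ has a limit in $[0,\infty]$ as $t\to\infty$.
\end{itemize}
Then all weak solutions to all equations satisfying \eqref{structure}, \eqref{data} and \eqref{reaction} are locally bounded if and only if \eqref{first} or \eqref{second} holds.
\end{cor}

\begin{rmk}
$(a)$ Theorem \ref{main} contains the main theorem of \cite{Gi}. To see this, define $H^A_m$ as in \eqref{defH} with $A(y)/y$ in place of $\beta(y)$, after modifying $A$ near zero. Then $A_m=A\circ(H^A_m)^{-1}$ is Cianchi's Sobolev conjugate \cite{Ci}. By \eqref{young} and the assumption $B\in\Delta_2$ made in \cite{Gi}, the balance condition $b\lesssim\widetilde{A_{n-1}}^{-1}\circ A$ of that paper gives
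\[
b(t)H^A_{n-1}(t)\le cA(t)\quad\text{for large}\ t.
\]
Now \eqref{structure} implies $A(t)\le ct\beta(t)$, so $H_m\le cH^A_m$ near infinity. Thus this condition implies \eqref{first} or \eqref{second}. The same is true in the other cases of \cite{Gi}, namely $n=2$, $H^A_{n-1}$ bounded, or $b$ bounded. Likewise, the bound $ze(z)\le A_n(cz)$ imposed there implies \eqref{reaction}.

The integrability exponents in \cite{Gi} exceed $n/i_\infty(A)$, where $i_\infty(A)\le n$ is the lower index of $A$, and this yields \eqref{data}. Ellipticity is assumed there for $|\xi|\ge R$ only, which gives \eqref{structure} after adding $A(R)+Rb(R)+R\phi$ to $\psi$. This is allowed, since under the hypotheses of \cite{Gi} either $\phi$ is locally bounded or $\lambda\phi\le A\circ b^{-1}(\lambda\phi)+c$.

The $\Delta_2$-conditions of \cite{Gi} on $B$, on the reaction term, and on the conjugate of $A\circ b^{-1}$ are not needed in Theorem \ref{main}.

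$(b)$ By $(iii)$, under \eqref{compatible} with $H_{n-1}$ unbounded, local boundedness fails for every $A=o(bH_{n-1})$. For oscillating pairs that satisfy none of $(i)$--$(iii)$, a gap may remain between Theorems \ref{main} and \ref{converse}. We do not have a characterization for those pairs.
\end{rmk}

We briefly describe the proofs. On almost every sphere, a solution belongs to $W^1L^B$. This bounds the flux entering a ball through $\{u>k\}$, and hence the energy between consecutive high levels. Under \eqref{first} that flux vanishes for large $k$, and boundedness follows as it does for weakly monotone functions \cite{Man}. Under \eqref{second} the resulting bound is scale invariant. To improve it, we run De Giorgi's iteration with levels that increase with $|x|$ on a selected set of radii. The selection follows the idea of \cite{BS,HS,CS}, and \eqref{second} tells how steep the levels may be. In this way the energy between two levels in a smaller ball is bounded by the energy between much higher levels in a larger ball. A second iteration completes the proof.

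The counterexamples carry a large flux along thin cylinders. Related constructions occur in \cite{Giaq,Mar} and, for divergence-free drifts, in \cite{AD}. For Theorem \ref{converse} we add subsolutions supported in accumulating cylinders and then find a solution above the sum. This scheme is used for linear equations in \cite[Theorem F]{AAKT}. Since no comparison principle is available here, we carry out the second step by a penalization like that of the dam problem \cite{BKS}.

\begin{xmp}\label{powers}
Let $n\ge3$, $A(t)=t^p$ and $B(t)=ct^q$. Then $H_{n-1}$ is bounded if $q>n-1$. It behaves like $(\log t)^{\frac{n-2}{n-1}}$ if $q=n-1$, and like $t^{1-\frac q{n-1}}$ if $q<n-1$. So the union of \eqref{first} and \eqref{second} is exactly \eqref{range}.

Outside this range there are explicit autonomous counterexamples. Given a continuous $S\colon\R^n\to\R^n$, set
\[
\chi(\xi)=\min\big\{1,(S(\xi)\cdot\xi-|\xi|^p)_+,(|\xi|^{q-1}-|S(\xi)|)_+\big\},\qquad\A(\xi)=(1-\chi(\xi))|\xi|^{q-2}\xi+\chi(\xi)S(\xi).
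\]
Then $\A$ is continuous, $|\A(\xi)|\le|\xi|^{q-1}$, and $\A(\xi)\cdot\xi\ge|\xi|^p$ for $|\xi|\ge1$. Write $x=(x',x_n)$ and $r=|x'|$. If $\frac{n-1}{n-2}p<q<n-1$, choose $a>1$ with $\frac1{q-p}<a<\frac{n-1}q$, then $\mu>0$ with $a(p-1)+1<(a-1)\mu<a(q-1)$, and take
\[
u=(1+x_n)r^{1-a},\qquad S(\xi)=|\xi_n|^\mu\mathbf e_n.
\]
If $q=n-1$ and $p\le n-2$, take
\[
u=\log\log(1/r)+4x_n,\qquad S(\xi)=\tfrac12|\xi|^{q-1}\mathbf e_n.
\]
In both cases $u\in W^{1,q}$ and $\chi(\nabla u)=1$ in $\{r<r_0,\ 0<x_n<1\}$, if $r_0$ is small. The field $\A(\nabla u)=S(\nabla u)$ is parallel to $\mathbf e_n$ and independent of $x_n$, hence divergence free.

For $q<n$, condition \eqref{reaction} allows $e(z)=z^{m-1}$ with $m\le\frac{np}{n-q}$, whereas \cite{Gi} requires $m\le\frac{np}{n-p}$. This exponent is also optimal when $p>1$. For $m>\frac{np}{n-q}$, a positive multiple of $|x|^{-p/(m-p)}$ lies in $W^{1,q}_{\mathrm{loc}}$ and solves $-\Delta_pu=u^{m-1}$.
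\end{xmp}

\begin{xmp}
Assume \eqref{compatible}, and let $A(t)=t^p(\log t)^\mu$ and $B(t)=t^q(\log t)^\omega$ for large $t$. Corollary \ref{iff} applies. No condition is needed if $q>n-1$, or if $q=n-1$ and $\omega>n-2$. In the remaining cases, the necessary and sufficient condition is that, for some $c>0$ and all large $t$,
\[
cA(t)\ge\begin{cases}
B(t)^{\frac{n-2}{n-1}}&\text{if}\ q<n-1,\\
(B(t)\log t)^{\frac{n-2}{n-1}}&\text{if}\ q=n-1,\ \omega<n-2,\\
(B(t)\log t\,\log\log t)^{\frac{n-2}{n-1}}&\text{if}\ q=n-1,\ \omega=n-2.
\end{cases}
\]
\end{xmp}

\section{Technical lemmas}\label{lemmas}
In the first two lemmas, $X$ is a ball or a sphere of dimension $m\ge2$. They are weak-type versions of Cianchi's Sobolev inequality \cite{Ci}, and we prove them by the usual combination of the coarea formula and isoperimetry; compare \cite{Ta}.

\begin{lemma}\label{capacity}
There is $C_0=C_0(m)$ with the following property. Let $\gamma\colon(0,\infty)\to(0,\infty)$ be non-decreasing, let $\theta,F,t>0$, and let $v\in W^{1,1}(X)$ satisfy $|\{v>0\}|\le|X|/2$. If
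\begin{equation}\label{caphyp}
\int_{\{0<v<\theta\}}|\nabla v|\gamma(|\nabla v|)\le\theta F\qquad\text{and}\qquad C_0F\Big(\int_0^t\gamma(y)^{-\frac1{m-1}}\de y\Big)^{m-1}\le\theta^{m-1},
\end{equation}
then $|\{v\ge\theta\}|\le(C_0F/\gamma(t))^{m'}$.
\end{lemma}
\begin{proof}
Let $\mu(y)=|\{v\ge y\}|$ and $\omega=1/(2c_mF)$, with $c_m$ as in \eqref{iso}. Take $C_0\ge2c_m$ and suppose the conclusion is false. Then $\zeta=\mu(v)^{-1/m'}$ satisfies $\zeta\le\omega\gamma(t)$ on $Z=\{0<v<\theta\}$. Moreover $|Z\cap\{\zeta>z\}|\le z^{-m'}$, so that
\[
\int_Z(\zeta-z)_+\le(m-1)z^{-\frac1{m-1}}\quad\text{for}\ z>0.
\]
Integrating $\zeta\le\omega\gamma(y)+(\zeta-\omega\gamma(y))_+$ over $0<y<|\nabla v|$, we find on $Z$ that
\[
\zeta|\nabla v|\le\omega|\nabla v|\gamma(|\nabla v|)+\int_0^t(\zeta-\omega\gamma(y))_+\de y.
\]
By \eqref{iso} and the coarea formula,
\[
\theta\le c_m\int_0^\theta\frac{\operatorname{Per}(\{v>y\};X)}{\mu(y)^{1/m'}}\de y=c_m\int_Z\zeta|\nabla v|\le\frac\theta2+c_m(m-1)(2c_mF)^{\frac1{m-1}}\int_0^t\gamma(y)^{-\frac1{m-1}}\de y.
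\]
This contradicts \eqref{caphyp} if $C_0>2c_m(2c_m(m-1))^{m-1}$.
\end{proof}

\begin{lemma}\label{decay}
Let $u\in W^{1,1}(X)$ and $|\nabla u|\in L^B(X)$. If $H_m$ is bounded, so is $u$. Otherwise, for every $\eta>0$,
\[
\lim_{t\to\infty}t\beta(t)\,|\{u>\eta H_m(t)\}|=0.
\]
\end{lemma}
\begin{proof}
By \eqref{young} there is $c>0$ such that $|\nabla u|\beta(c|\nabla u|)$ is integrable. Given $\eps>0$, choose $k$ so large that $v=c(u-k)$ satisfies $|\{v>0\}|\le|X|/2$ and $C_0\int_{\{v>0\}}|\nabla v|\beta(|\nabla v|)\le\eps^m$. Apply Lemma \ref{capacity} with $\gamma=\beta$, $\theta=\eps H_m(t)$ and $F=\eps^m/(C_0\theta)$. By \eqref{propH},
\[
\Big|\Big\{u\ge k+\frac\eps cH_m(t)\Big\}\Big|\le\frac{\eps^m}{(\beta(t)H_m(t))^{m'}}\le\frac{\eps^m}{t\beta(t)}\quad\text{for all}\ t>0.
\]
The same holds for $-u$, and both assertions follow.
\end{proof}

The last lemma passes from a subsolution to a solution, and is used only for Theorem \ref{converse}. Let $\gamma$ be an increasing homeomorphism of $[0,\infty)$ with $\gamma(2t)\le c\gamma(t)$ for all $t$. With $Q$ as in Theorem \ref{converse}, put
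\begin{equation}\label{Gamma}
\Gamma(t)=\int_0^t\gamma(y)\de y,\qquad\G(\xi)=\gamma(|\xi|)\frac{\xi}{|\xi|},\quad\G(0)=0,\qquad\W=W^{1,1}_0(Q)\cap W^1L^\Gamma(Q).
\end{equation}

\begin{lemma}\label{lifting}
Let $u_0\in W^1L^\Gamma(Q)$, and let $\sigma_0$ be a measurable vector field such that
\[
|\sigma_0|\le\tfrac12\gamma(|\nabla u_0|),\qquad\int_Q\sigma_0\cdot\nabla w\dex\le0\quad\text{for all}\ 0\le w\in\W.
\]
Then there are $u\in u_0+\W$ and a measurable $\vartheta\colon Q\to[0,1]$ such that $u\ge u_0$, $\nabla u=\nabla u_0$ a.e.\ in $\{\vartheta>0\}$, and the field $(1-\vartheta)\G(\nabla u)+\vartheta\sigma_0$ is divergence free.
\end{lemma}
\begin{proof}
For $y\in[0,1]$ and $\xi\in\R^n$, let
\begin{align*}
\LL(x,y,\xi)&=(1-y)\Gamma(|\nabla u_0+\xi|)+y\big(\Gamma(|\xi|)+\sigma_0\cdot\xi\big),\\
\M(x,y,\xi)&=\nabla_\xi\LL=(1-y)\G(\nabla u_0+\xi)+y\big(\G(\xi)+\sigma_0\big).
\end{align*}
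The function $\LL$ is strictly convex in $\xi$. Set $g_0=\Gamma(|\nabla u_0|)\in L^1(Q)$. Young's inequality, doubling and convexity give
\begin{equation}\label{Lbounds}
\begin{gathered}
C^{-1}\Gamma(|\xi|)-Cg_0\le\LL\le C\Gamma(|\xi|)+Cg_0,\\
|\M|\le2\gamma(|\nabla u_0|+|\xi|),\qquad\M\cdot\xi\ge\LL(x,y,\xi)-\LL(x,y,0)\ge-Cg_0.
\end{gathered}
\end{equation}
We use Ioffe's theorem \cite{Io}: for a Carath\'eodory integrand which is convex in $\xi$ and has an integrable lower bound, $\int\LL(x,y,\xi)\dex$ is sequentially lower semicontinuous under strong $L^1$ convergence of $y$ and weak $L^1$ convergence of $\xi$.

\emph{Step $1$: penalization.} Let $y_\eps(z)=\min\{1,(1-z/\eps)_+\}$. For $w\in L^1(Q)$, let $Tw$ be the unique minimizer in $\W$ of $J_w(v)=\int_Q\LL(x,y_\eps(w),\nabla v)\dex$. Comparison with $v=0$ shows that $Tw$ lies in
\[
\mathcal K=\Big\{v\in\W:\int_Q\Gamma(|\nabla v|)\dex\le C\Big\},
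\]
with $C$ independent of $w$ and $\eps$. This set is convex. As $\Gamma$ is super-linear, it is weakly compact in $W^{1,1}(Q)$, and hence compact in $L^1(Q)$. If $w_j\to w$ and $Tw_j\to v$ in $L^1(Q)$, lower semicontinuity and dominated convergence yield
\[
J_w(v)\le\liminf_jJ_{w_j}(Tw_j)\le\lim_jJ_{w_j}(Tw)=J_w(Tw),
\]
so $v=Tw$. Thus $T$ is continuous, and Schauder's theorem provides a fixed point $v_\eps\in\mathcal K$.

Write $\vartheta_\eps=y_\eps(v_\eps)$ and $\M_\eps=\M(\cdot,\vartheta_\eps,\nabla v_\eps)$. By \eqref{Lbounds}, the fields $\M_\eps$ are bounded in $L^{\widetilde\Gamma}(Q)$, and
\begin{equation}\label{EL}
\int_Q\M_\eps\cdot\nabla w\dex=0\quad\text{for all}\ w\in\W.
\end{equation}
The choice $w=(-v_\eps)_+$ gives $\int_Q\gamma(|\nabla w|)|\nabla w|\dex=\int_Q\sigma_0\cdot\nabla w\dex\le0$. Hence $v_\eps\ge0$.

\emph{Step $2$: passage to the limit.} Along a sequence $\eps\to0$, we have $v_\eps\to v\in\mathcal K$ a.e.\ and weakly in $W^{1,1}$, and $\vartheta_\eps\to\vartheta$ weakly$^*$ in $L^\infty$. Almost everywhere in $\{v>0\}$ one has $\vartheta_\eps\to0$, and almost everywhere in $\{v=0\}$ one has $\nabla v=0$. Therefore $\vartheta\nabla v=0$ and $\vartheta_\eps\nabla v\to0$ in $L^1$. The fields $\vartheta_\eps\nabla v_\eps$ are equi-integrable and are gradients of functions bounded by $\eps$, so they tend to $0$ weakly in $L^1$.

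We now localize the monotonicity argument, as in \cite{Go}. Let $Q_j=\{|\nabla u_0|+|\nabla v|\le j\}$ and
\[
\Delta_\eps=\big(\M_\eps-\M(\cdot,\vartheta_\eps,\nabla v)\big)\cdot\nabla(v_\eps-v)\ge0.
\]
On $Q_j$, the field $\M(\cdot,\vartheta_\eps,\nabla v)$ is affine in $\vartheta_\eps$ with fixed bounded coefficients. By the convergences above, the integral over $Q_j$ of its product with $\nabla(v_\eps-v)$ tends to $0$. Using \eqref{EL} with $w=v_\eps-v$, then \eqref{Lbounds} and H\"older's inequality, we get
\[
\limsup_{\eps\to0}\int_{Q_j}\Delta_\eps\dex=\limsup_{\eps\to0}\int_{Q\setminus Q_j}\M_\eps\cdot\nabla(v-v_\eps)\dex\le C\|\nabla v\|_{L^\Gamma(Q\setminus Q_j)}+C\int_{Q\setminus Q_j}g_0\dex.
\]
The right-hand side tends to $0$ as $j\to\infty$, because $\Gamma$ is doubling. The left-hand side is non-decreasing in $j$, so it vanishes for every $j$. Hence $\Delta_\eps\to0$ a.e.\ along a subsequence.

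Since $\G$ is continuous and strictly monotone, $\inf_{|\xi'-\xi|\ge r}(\G(\xi')-\G(\xi))\cdot(\xi'-\xi)>0$ for all $\xi$ and $r>0$. It follows that $\nabla v_\eps\to\nabla v$ a.e. By Vitali's theorem, $\G(\nabla u_0+\nabla v_\eps)$ and $\G(\nabla v_\eps)$ converge in $L^1$. Thus $\M_\eps$ converges weakly in $L^1$ to $\M(\cdot,\vartheta,\nabla v)=(1-\vartheta)\G(\nabla u_0+\nabla v)+\vartheta\sigma_0$, and $u=u_0+v$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sufficiency}
The assumptions are preserved when $u$ is replaced by $\pm u(x_0+r\,\cdot)/r$ with $r\le1$. So we may suppose that $\overline{\B}_1\subset\Omega$, and it is enough to bound $u$ from above in $\B_{1/2}$. Constants denoted by $C$ may depend on the data and on $u$, but not on levels, radii or iteration indices. Set
\begin{gather*}
\sigma=\A(\cdot,\nabla u),\qquad g=1+\psi+A\circ b^{-1}(\lambda\phi)\in L^s(\B_1),\qquad D=\sigma\cdot\nabla u+g\in L^1(\B_1),\\
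\Ah(t)=\max\{A(t),t,t^p\},\qquad\alpha(t)=\Ah(t)/t.
\end{gather*}
The function $\Ah$ is convex, $\Ah\le C(1+A)$, and $\alpha\ge1$ is non-decreasing. By \eqref{structure}, there is $C_1\ge1$ such that
\begin{equation}\label{pointwise}
\Ah(|\nabla u|)+\Ah\circ b^{-1}(\lambda\phi)\le C_1D,\qquad\alpha\le C_1\beta.
\end{equation}
The energy between two levels is
\[
\E(R;k,l)=\int_{\B_R\cap\{k<u<l\}}D\dex.
\]
Define $\nu>0$ by $(1+\nu)(1-\frac pn)=1-\frac1s$. By the trace inequality we can fix $k_*\ge1$ such that $\{u>k_*\}$ occupies at most half of $\B_\rho$ for all $\rho\in[\frac12,1]$, and at most half of $\Sph_\rho$ for a.e.\ such $\rho$. This justifies the applications of \eqref{sob} and Lemma \ref{capacity} below.

\subsection{A Caccioppoli-type estimate}
For $l,\theta>0$, let $T(z)=\min\{(z-l)_+,\theta\}$. Test \eqref{weak} with $T(u)$ times radial cut-off functions. For a.e.\ $R\in(0,1)$ and all rational $l,\theta$, this gives
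\[
\int_{\B_R\cap\{l<u<l+\theta\}}\sigma\cdot\nabla u\dex=\int_{\Sph_R}T(u)\,\sigma\cdot\frac xR\deH+\int_{\B_R}f(x,u)T(u)\dex.
\]
Fix such a radius $R_0\in(\frac34,1)$ for which also $u\in W^{1,1}(\Sph_{R_0})$, its tangential gradient lies in $L^B(\Sph_{R_0})$, and $\sigma\in L^{\widetilde B}(\Sph_{R_0})$. By continuity, the identity at $R_0$ holds for all $l,\theta>0$.

\begin{lemma}\label{caccioppoli}
Let $\Phi$ be a function such that, for large $k$,
\begin{equation}\label{flux}
\int_{\Sph_{R_0}\cap\{u>k\}}|\sigma|\deH\le\Phi(k),\qquad\Phi(2k)\le\tfrac12\Phi(k).
\end{equation}
Then, for large $k$,
\[
|\B_{R_0}\cap\{u>2k\}|\le\Phi(k),\qquad\E(R_0;2k,4k)\le9k\,\Phi(k).
\]
\end{lemma}
\begin{proof}
Let $V(l)=|\B_{R_0}\cap\{u>l\}|$ and $Y(l)=\int_{\B_{R_0}\cap\{u>l\}}e(u)\dex$. For $l\ge k$, the identity above implies
\begin{equation}\label{energy0}
\E(R_0;l,l+\theta)\le\theta\big(\Phi(k)+Y(l)\big)+(1+\theta)\|g\|_{L^s}V(l)^{1-\frac1s}.
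\end{equation}

\emph{Step $1$.} Let $\tau=\tau(k)=H_n^{-1}(4Lk)$. By \eqref{reaction}, $k\,e(4k)\le L\tau\alpha(\tau)$ for large $k$. By Lemma \ref{decay}, $\tau\beta(\tau)V(k)\to0$ as $k\to\infty$. Hence \eqref{propH} and \eqref{pointwise} give
\begin{equation}\label{small}
(\tau/k)^nV(k)\to0,\qquad k\,e(4k)V(k)\to0.
\end{equation}
In particular, $Y(k)\le\sum_{j\ge0}e(2^{j+1}k)V(2^jk)\le C/k$ for large $k$.

\emph{Step $2$.} Put $P_k(y)=e(4k)y+\|g\|_{L^s}y^{1-1/s}$. We claim that, for large $k$,
\begin{equation}\label{claim}
P_k(V(2k))\le\tfrac12\big(\Phi(k)+Y(4k)\big).
\end{equation}
Suppose \eqref{claim} fails, so that $V(2k)>0$. Let $l_i=2k-2^{-i}k$ and $V_i=V(l_i)$. Since $Y(l_i)\le e(4k)V_i+Y(4k)$ and $V_i\ge V(2k)$, we infer from \eqref{energy0} that
\[
\E(R_0;l_i,l_{i+1})\le4kP_k(V_i).
\]
If the first summand of $P_k(V_i)$ is the larger one, we use \eqref{sob} with exponent $1$ and the inequality $|\nabla u|\le\tau+\Ah(|\nabla u|)/\alpha(\tau)$. This gives
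\[
2^{-i}k\,V_{i+1}^{1/n'}\le C\Big(\tau+\frac{k\,e(4k)}{\alpha(\tau)}\Big)V_i\le C\tau V_i.
\]
Otherwise \eqref{sob} with exponent $p$ gives $(2^{-i}k)^pV_{i+1}^{1-p/n}\le CkV_i^{1-1/s}$. In both cases, $y_i=V_i/V_0\le1$ satisfies
\[
y_{i+1}\le C^{i+1}\eps_k\,y_i^{1+\omega},\qquad\omega=\min\Big\{\nu,\frac1{n-1}\Big\},\qquad\eps_k=\big((\tau/k)^nV(k)\big)^{\frac1{n-1}}+V(k)^\nu,
\]
for some $C>1$. By \eqref{small}, $\eps_k\le C^{-1-1/\omega}$ for large $k$, and then $y_i\le C^{-i/\omega}$ by induction. Thus $V(2k)=0$, a contradiction.

\emph{Step $3$.} By \eqref{claim}, $Y(2k)\le e(4k)V(2k)+Y(4k)\le\frac32Y(4k)+\frac12\Phi(k)$. Iterating, and using $Y(k)\le C/k$ and \eqref{flux}, we find
\[
Y(2k)\le\frac12\sum_{j\ge0}\Big(\frac32\Big)^j\Phi(2^jk)\le2\Phi(k).
\]
Hence $Y(4k)\le\Phi(k)$, and \eqref{claim} gives $P_k(V(2k))\le\Phi(k)$. The first assertion follows because $g\ge1$, and the second follows from \eqref{energy0} with $l=\theta=2k$.
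\end{proof}

Under \eqref{first}, $u$ is bounded on $\Sph_{R_0}$. This follows from Lemma \ref{decay} if $n\ge3$, and from $W^{1,1}(\Sph_{R_0})\subset L^\infty(\Sph_{R_0})$ if $n=2$. Lemma \ref{caccioppoli} with $\Phi=0$ then proves the theorem.

From now on we assume \eqref{second}, and write
\[
d=n-1,\qquad H=H_d,\qquad G=H^{-1}.
\]
By \eqref{propH},
\begin{equation}\label{growthG}
G(\mu h)\ge\mu^{d'}G(h)\quad\text{for}\ \mu\ge1.
\end{equation}
Let $\eta>0$ and $t=G(k/\eta)$. Choose $c>0$ with $\widetilde B(c|\sigma|)\in L^1(\Sph_{R_0})$. Young's inequality gives $c|\sigma|\le b(t)+\widetilde B(c|\sigma|)/t$. So, by Lemma \ref{decay} on $\Sph_{R_0}$, the integral in \eqref{flux} is $o(1/t)$ as $k\to\infty$. We may thus take $\Phi(k)=1/G(k/\eta)$, and obtain for every $\eta>0$
\begin{equation}\label{start}
\E(R_0;2k,4k)\le\frac{9k}{G(k/\eta)}\quad\text{for large}\ k.
\end{equation}

\subsection{Recursive formula}
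We first draw three consequences from \eqref{second}. After enlarging $C_1$, for all $t\ge1$ we have
\begin{gather}
\beta(t)H(t)\le C_1\Ah(t),\label{bal1}\\
H(t)|\sigma|\le C_1\big(D+\beta(t)H(t)\big)\quad\text{a.e.\ in}\ \B_1,\label{bal2}\\
\Big(\int_0^\tau\alpha(y)^{-\frac1{m-1}}\de y\Big)^{m-1}\le C_1\frac{t}{H(t)}H_m(\tau)^m\quad\text{for}\ 0<\tau\le t,\ m\in\{d,n\}.\label{bal3}
\end{gather}
Inequality \eqref{bal1} follows from \eqref{second} and $H(t)\le t$. For \eqref{bal2}, observe that \eqref{bal1} implies
\[
H(t)b(y)\le\beta(t)H(t)+C\Ah(y)\quad\text{for all}\ y\ge0,
\]
as one sees by distinguishing $y\le t$ and $y>t$. Apply this with $y=|\nabla u|$ and with $y\downarrow b^{-1}(\lambda\phi)$, and use \eqref{structure} and \eqref{pointwise}. Finally, \eqref{bal3} follows from $\beta(y)H(t)/t\le C\alpha(y)$ for $0<y\le t$. For $y\ge1$ this is a consequence of \eqref{bal1}, since $H(y)/y$ is non-increasing. For $y<1$ the left-hand side is at most $\beta(1)$.

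Fix $h_*\ge1$ such that \eqref{reaction} holds for $z\ge h_*/L$, and fix $N$ with
\begin{equation}\label{N}
N\ge n,\qquad(N-1)d'\ge N+2,\qquad N\nu\ge2+(p-1)(1+\nu).
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{tilt}
There is $\delta_*\in(0,1)$ with the following property. Let $0<\delta\le\delta_*$, $h\ge h_*$, $\theta=\delta h$, $M\ge9$, $K\ge0$ and $R\le1$ satisfy
\begin{equation}\label{admissible}
K+\theta\ge k_*,\qquad K+2M\theta\le h/L,\qquad R':=R-2C_1M\delta\ge\tfrac12.
\end{equation}
If $\E(R;K+\theta,K+2\theta)\le\delta^N\theta/G(h)$, then
\[
\E(R';K+3\theta,K+9\theta)\le16\,\E(R;K+M\theta,K+2M\theta).
\]
\end{lemma}
\begin{proof}
Let $t=G(h)$ and $\kappa=h/(2C_1)$. Then $t\ge1$ and $\kappa\le h=H(t)\le t$. By \eqref{bal2} and \eqref{pointwise},
\begin{equation}\label{slope}
\kappa|\sigma|\le\tfrac12\big(D+h\beta(t)\big),\qquad\Ah(\kappa)\le h\beta(t).
\end{equation}
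Let $F_*$ be any number with $\theta F_*>\E(R;K+M\theta,K+2M\theta)$.

\emph{Step $1$: the levels.} Set $l_0=K+M\theta$. The function $l\mapsto\E(R;l_0,l)-F_*(l-l_0)$ is lower semicontinuous, so it attains its minimum over $[l_0,l_0+2\theta]$ at some point $l_*$. Its value at the right endpoint is less than $-\theta F_*$, hence $l_*>l_0+\theta$. By minimality,
\begin{equation}\label{top}
\E(R;l_*-y,l_*)\le yF_*\quad\text{for}\ 0<y\le\theta.
\end{equation}

Let $\ell=(l_*-K-2\theta)/\kappa\le2C_1M\delta$ and $I_0=(R-\ell,R)$. We shall construct measurable sets $I_0\supset I_1\supset\cdots$. They determine the Lipschitz functions
\[
\Lambda_0\equiv K+2\theta,\qquad\Lambda_i(x)=l_*-\kappa\,|I_i\cap(|x|,\infty)|\quad(i\ge1).
\]
Note that $\Lambda_0\le\Lambda_1\le\dots\le l_*$, and that $\Lambda_i=l_*$ outside $\B_R$ for $i\ge1$. Moreover $|\nabla\Lambda_i|=\kappa\chi_i$, where $\chi_0=0$ and, for $i\ge1$, $\chi_i$ is the indicator function of $\{|x|\in I_i\}$. Set
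\begin{gather*}
\delta_i=2^{-i}\delta,\qquad\theta_i=\delta_ih,\qquad F_i=\delta_i^N/t,\qquad D_i=D+h\beta(t)\chi_i,\\
U_i=\B_R\cap\{u>\Lambda_i-\theta_i\},\qquad Z_i=U_i\cap\{u<\Lambda_i\}.
\end{gather*}
The inequality that we propagate is
\begin{equation}\label{inner}
\int_{Z_i}D_i\dex\le\theta_iF_i.
\end{equation}
For $i=0$ it is the hypothesis of the lemma. The error terms are collected in
\[
\mathcal R_i=\frac{h\beta(t)}{\theta_i}\int_{U_i}\chi_i\dex+e(h/L)\,|U_i|+\Big(1+\frac1{\theta_i}\Big)\int_{U_i}g\dex.
\]

\emph{Step $2$: the errors.} Suppose that \eqref{inner} holds for some $i\ge0$, and define
\[
I_{i+1}=\Big\{\rho\in I_i:\int_{Z_i\cap\Sph_\rho}D_i\deH\le\frac{\theta_iF_i}{\delta_i}\Big\}.
\]
We show that, if $\delta_*$ is small enough,
\begin{equation}\label{errors}
|I_i\setminus I_{i+1}|\le\delta_i,\qquad\mathcal R_{i+1}\le\tfrac14F_{i+1}.
\end{equation}
The first inequality is Chebyshev's. For the second, consider $v=\frac12(u-\Lambda_i+\theta_i)$ in $\B_R$. By convexity, \eqref{pointwise} and \eqref{slope}, we have $\Ah(|\nabla v|)\le C_1D_i$. Furthermore,
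\[
\{v>0\}\subset\{u>k_*\},\qquad\{0<v<\theta_i/4\}\subset Z_i,\qquad U_{i+1}\subset\{v\ge\theta_i/4\}.
\]

For a.e.\ $\rho\in I_{i+1}$, apply Lemma \ref{capacity} on $\Sph_\rho$ with $\gamma=\alpha$, height $\theta_i/4$ and $F=4C_1\delta_i^{N-1}/t$. By \eqref{bal3} with $m=d$ and $\tau=t$, the second condition in \eqref{caphyp} reduces to $C\delta_i^{N-1}h^{d-1}\le(\delta_ih)^{d-1}$. This holds for small $\delta_*$. By \eqref{bal1}, \eqref{propH} and \eqref{N}, we obtain
\[
\mathcal H^{n-1}(U_{i+1}\cap\Sph_\rho)\le C\Big(\frac{\delta_i^{N-1}}{\Ah(t)}\Big)^{d'}\le\frac{C\delta_i^{N+2}}{t\beta(t)}.
\]
So the first term of $\mathcal R_{i+1}$ is at most $C\delta_iF_i$.

Next, let $\tau=H_n^{-1}(h)$. Since $\beta\ge1$ and $h\ge1$, we have $H(\tau)^{d'}\le H_n(\tau)^{n'}\le h^{d'}$, and hence $\tau\le t$. By \eqref{bal3} with $m=n$,
\begin{equation}\label{tau}
\frac{\tau^d}{\alpha(\tau)}\le\Big(\int_0^\tau\alpha(y)^{-\frac1d}\de y\Big)^d\le C_1th^d.
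\end{equation}
Apply Lemma \ref{capacity} on $\B_R$ with $\gamma=\alpha$, height $\theta_i/4$, $F=4C_1F_i$, and $\tau$ in place of $t$. The second condition in \eqref{caphyp} now reduces to $C\delta_i^Nh^d\le(\delta_ih)^d$, which again holds for small $\delta_*$. Thus $|U_{i+1}|\le C(F_i/\alpha(\tau))^{1+1/d}$. By \eqref{reaction}, $e(h/L)\le L^2\tau\alpha(\tau)/h$. Together with \eqref{tau}, this gives
\[
e(h/L)|U_{i+1}|\le CF_i\,\frac\tau h\Big(\frac{F_i}{\alpha(\tau)}\Big)^{1/d}\le CF_i(tF_i)^{1/d}\le C\delta_iF_i.
\]

Finally, \eqref{sob} gives $|U_{i+1}|^{1-p/n}\le C\theta_i^{1-p}F_i$. Since $\theta_i\ge\delta_i$ and $F_i\le\delta_i^N$, H\"older's inequality and \eqref{N} bound the third term of $\mathcal R_{i+1}$ by
\[
C\delta_i^{-1}\big(\delta_i^{1-p}F_i\big)^{1+\nu}\le C\delta_iF_i.
\]
Altogether, $\mathcal R_{i+1}\le C\delta_*2^NF_{i+1}$, where $C$ is independent of $i,\delta,h,M,K,R$. This proves \eqref{errors}.

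\emph{Step $3$: testing the equation.} Let $i\ge1$, and let $(y_1,y_2)$ be either $(-\theta_i,0)$ or $(0,7\theta)$. With $T(z)=\min\{(z-y_1)_+,y_2-y_1\}$, set
\[
w=T(u-\Lambda_i)-T(u-l_*).
\]
Then $0\le w\le y_2-y_1$, and $w$ vanishes outside $U_i\cap\{u<l_*+7\theta\}$. In particular, $w$ is admissible in \eqref{weak}. Where $w\ne0$ we have $0<u<K+2M\theta\le h/L$, so $|f(x,u)|\le g+e(h/L)$ there. By \eqref{slope},
\[
\sigma\cdot\nabla(u-\Lambda_i)\ge D-g-\kappa|\sigma|\chi_i\ge\tfrac12D_i-g-h\beta(t)\chi_i.
\]
Since also $\sigma\cdot\nabla u\le D$ and $y_2-y_1\ge\theta_i$, testing with $w$ yields
\begin{equation}\label{energy1}
\frac12\int_{\B_R\cap\{y_1<u-\Lambda_i<y_2\}}D_i\dex\le\E(R;l_*+y_1,l_*+y_2)+(y_2-y_1)\mathcal R_i.
\end{equation}

\emph{Step $4$: iteration.} Let $j$ be the least index $j\ge1$ with $F_j<4F_*$. Suppose that $1\le i<j$ and that \eqref{inner} holds for $i-1$. Then \eqref{energy1} with $(y_1,y_2)=(-\theta_i,0)$, together with \eqref{top} and \eqref{errors}, gives
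\[
\int_{Z_i}D_i\dex\le2\theta_i(F_*+\mathcal R_i)\le\theta_iF_i.
\]
Hence \eqref{inner} holds for all $i\le j-1$. By \eqref{errors}, $\mathcal R_j\le F_*$ and $|I_0\setminus I_j|\le2\delta$. In $\B_{R'}$ we therefore have
\[
\Lambda_j=K+2\theta+\kappa|I_0\setminus I_j|\in[K+2\theta,K+3\theta].
\]
Now \eqref{energy1} with $i=j$ and $(y_1,y_2)=(0,7\theta)$ shows that
\[
\E(R';K+3\theta,K+9\theta)\le2(\theta F_*+7\theta F_*)=16\,\theta F_*.
\]
Taking the infimum over $F_*$ completes the proof.
\end{proof}

\subsection{Conclusion}
Fix $M\ge9$, and then $\delta_0\in(0,\delta_*]$, such that
\[
16\Big(\frac6M\Big)^{\frac1{d-1}}\le2^{-N-1},\qquad16C_1M\delta_0\le1,\qquad(6+2M)L\delta_0\le1.
\]
For $h_0\ge\max\{h_*,k_*/\delta_0\}$, set
\[
\delta_j=2^{-j}\delta_0,\qquad K_j=6(\delta_0-\delta_j)h_0,\qquad R_{j+1}=R_j-2C_1M\delta_j.
\]
Then $R_j\ge\frac12$ for all $j$. We claim that, if $h_0$ is large enough, then for every $j\ge0$
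\begin{equation}\label{outer}
\E(R_j;K_j+\delta_jh,K_j+2\delta_jh)\le\delta_j^{N+1}\frac h{G(h)}\quad\text{for all}\ h\ge h_0.
\end{equation}
For $j=0$, apply \eqref{start} with $\eta=\delta_0^{N+1}/10$ and $2k=\delta_0h$, and use \eqref{growthG}. This fixes $h_0$.

Assume \eqref{outer} for some $j$, and let $h\ge h_0$. Put $\bar h=\max\{h_0,h/6\}$ and $\theta=\delta_j\bar h$. Since $K_{j+1}=K_j+3\delta_jh_0$,
\[
(K_{j+1}+\delta_{j+1}h,\ K_{j+1}+2\delta_{j+1}h)\subset(K_j+3\theta,\ K_j+9\theta).
\]
The parameters $\delta_j,\bar h,K_j,R_j$ satisfy \eqref{admissible}, because $K_j+\theta\ge\delta_0h_0$ and $K_j+2M\theta\le(6+2M)\delta_0\bar h$. The remaining hypothesis of Lemma \ref{tilt} is \eqref{outer} at $\bar h$. We apply that lemma, then \eqref{outer} at $M\bar h$, and then \eqref{growthG} with $\mu=M\bar h/h\ge M/6$:
\[
\E(R_{j+1};K_j+3\theta,K_j+9\theta)\le16\,\delta_j^{N+1}\frac{M\bar h}{G(M\bar h)}\le16\Big(\frac6M\Big)^{\frac1{d-1}}\delta_j^{N+1}\frac h{G(h)}\le\delta_{j+1}^{N+1}\frac h{G(h)}.
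\]
This proves \eqref{outer} for $j+1$.

Finally, $K_j+2\delta_jh_0\le6\delta_0h_0$. By \eqref{sob} with exponent $1$ and \eqref{outer} at $h_0$,
\[
|\B_{1/2}\cap\{u>6\delta_0h_0\}|^{1/n'}\le\frac{C\delta_j^N}{G(h_0)}\longrightarrow0\quad\text{as}\ j\to\infty.
\]
Therefore $u\le6\delta_0h_0$ a.e.\ in $\B_{1/2}$, and Theorem \ref{main} is proved.\qed

\section{Proofs of Theorem \ref{converse} and Corollary \ref{iff}}\label{necessity}
We keep the notation $d=n-1$ and $H=H_d$.

\begin{proof}[Proof of Theorem \ref{converse}]
The function $b$ is unbounded, since otherwise the integral in \eqref{failure} would be $O(h)$. Fix $t_0$ and $q$ such that $A(t_0)\ge1$, $B(t_0)\ge2t_0$, and $A(t)\le tb(t)\le qB(t)$ for $t\ge t_0$. Define
\[
\gamma(t)=\frac{\max\{A(t),B(t)\}}t+\frac t{1+t}\quad\text{for}\ t\ge t_0,\qquad\gamma(t)=\frac{\gamma(t_0)}{t_0}\,t\quad\text{for}\ t<t_0.
\]
For $t\ge t_0$ we have $\max\{2,A(t)/t,b(t)/q\}\le\gamma(t)\le\beta(t)$. So $\gamma$ is admissible in \eqref{Gamma}, and $L^\Gamma(Q)=L^B(Q)$.

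\emph{Step $1$: one cylinder.} Let $\eps\in(0,1)$. For $h\ge1$ put $\kappa=4qh$. The values $t\le\max\{t_0,2\kappa\}$ contribute $O(h)$ to the integral in \eqref{failure}. Hence there are $h\ge1/\eps$ and a compact set
\[
E\subset\big\{t\ge\max\{t_0,2\kappa\}:A(t)\le hb(t)\big\}\quad\text{with}\quad J:=\int_E\beta(t)^{-\frac1{d-1}}\de t\ge(h/\eps)^{d'}.
\]
Given $\varrho>0$, let $r_0=\varrho\,\beta(\min E)^{-\frac1{d-1}}\le\varrho$. For $0<r<r_0$, define
\[
\tau(r)=\max\big\{t\in E:\beta(t)r^{d-1}\le\varrho^{d-1}\big\},\qquad w(r)=\int_r^{r_0}\sqrt{\tau(y)^2-\kappa^2}\de y,
\]
and set $w(r)=0$ for $r\ge r_0$. The maximum exists because $\beta$ is lower semicontinuous. The function $w$ is Lipschitz. Since $\tau(r)$ is at least the measure of the set over which the maximum is taken, Fubini's theorem gives
\[
2w(0)\ge\int_0^{r_0}\tau(r)\de r\ge\varrho J.
\]
As $w(0)$ is proportional to $\varrho$, we can choose $\varrho$ so that $w(0)=2\kappa$. Then $\varrho\le4\kappa/J\le C\eps$. Define
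\[
U(x)=\big(w(|x'|)-\kappa(1-x_n)\big)_+\quad\text{for}\ x\in\R^{n-1}\times(0,1).
\]
This function is Lipschitz, vanishes for $|x'|\ge\varrho$, and is at least $\kappa\ge1/\eps$ on the axis. Almost everywhere in $\{U>0\}$ we have $\partial_nU=\kappa$ and $|\nabla U|=\tau(|x'|)\in E$. Therefore
\[
\int|\nabla U|\beta(|\nabla U|)\dex\le C\int_0^{r_0}\tau\beta(\tau)r^{d-1}\de r\le C\varrho^{d-1}w(0)\le\frac{C\kappa^d}{J^{d-1}}\le C\eps^d.
\]
The field $\Sigma=2\kappa^{-1}A(|\nabla U|)\mathbf e_n$ satisfies
\begin{equation}\label{Sigma}
\Sigma\cdot\nabla U=2A(|\nabla U|),\qquad|\Sigma|\le\frac{b(|\nabla U|)}{2q}\le\frac12\gamma(|\nabla U|).
\end{equation}
On almost every vertical segment, $\Sigma\cdot\mathbf e_n$ vanishes below some height and is a non-negative constant above it.

\emph{Step $2$: an unbounded subsolution.} Perform Step $1$ with $\eps=c2^{-j}$ for $j\ge1$, where $c$ is so small that $\varrho<2^{-j-2}$. Translate the $j$-th pair $(U,\Sigma)$ by $2^{-j}\mathbf e_1$. The supports are then disjoint. Let $(u_0,\sigma_0)$ be the sum of these pairs. Then $u_0\in W^1L^\Gamma(Q)$, the pair $(u_0,\sigma_0)$ satisfies \eqref{Sigma}, and $u_0$ is essentially unbounded near every point of $Q\cap\{x'=0\}$. Integration along vertical segments shows that $\int_Q\sigma_0\cdot\nabla v\dex\le0$ for $0\le v\in\W$.

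\emph{Step $3$: the equation.} Let $u\ge u_0$ and $\vartheta$ be given by Lemma \ref{lifting}. Define
\begin{gather*}
\chi(x,\xi)=\vartheta(x)\min\big\{1,\ (\sigma_0(x)\cdot\xi-A(|\xi|))_+,\ (\gamma(|\xi|)-|\sigma_0(x)|)_+\big\},\\
\A(x,\xi)=(1-\chi(x,\xi))\G(\xi)+\chi(x,\xi)\sigma_0(x).
\end{gather*}
This is a Carath\'eodory map. Where $\chi>0$, we have $\sigma_0\cdot\xi\ge A(|\xi|)$ and $|\sigma_0|\le\gamma(|\xi|)$. Hence \eqref{exact} holds. We claim that
\[
\A(x,\nabla u)=(1-\vartheta)\G(\nabla u)+\vartheta\sigma_0\quad\text{a.e.\ in}\ Q.
\]
This is clear where $\vartheta=0$. Elsewhere $\nabla u=\nabla u_0$, and there are two possibilities. If $\nabla u_0=0$, both sides vanish. If not, then $|\nabla u_0|\ge t_0$, and \eqref{Sigma} gives $\chi(x,\nabla u)=\vartheta(x)$. This proves the claim. Thus $u$ is a weak solution, and it is not locally bounded because $u\ge u_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
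Sufficiency is Theorem \ref{main}. Suppose that \eqref{first} and \eqref{second} both fail. Then $H$ is unbounded, and $A(T_j)/b(T_j)=o(H(T_j))$ along some sequence $T_j\to\infty$. Fix a large $t_0$. Let $E_j=[T_j/2,T_j]$ in case $(i)$, and $E_j=[t_0,T_j]$ in cases $(ii)$ and $(iii)$. We claim that, for some $c>0$ and large $j$,
\begin{equation}\label{intervals}
\sup_{E_j}\frac Ab=o(H(T_j)),\qquad\int_{E_j}\beta(t)^{-\frac1{d-1}}\de t\ge cH(T_j)^{d'}.
\end{equation}
In cases $(i)$ and $(ii)$, the supremum is at most $C(1+A(T_j)/b(T_j))$, since $B\in\Delta_2$. In case $(iii)$ we have $A/b=o(H)$, and $H$ increases to infinity. This proves the first relation. The second is clear in cases $(ii)$ and $(iii)$. In case $(i)$ there is $q\in(1,d)$ with $\beta(T)\le C(T/t)^{q-1}\beta(t)$ for $t_0\le t\le T$. Integrating, we get $H(T)^{d'}\le CT\beta(T)^{-\frac1{d-1}}$ for large $T$, which gives the second relation.

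Given $\eps>0$, let $h_j=\eps H(T_j)$. By \eqref{intervals}, $E_j\subset\{A\le h_jb\}$ for large $j$, so the upper limit in \eqref{failure} is at least $c\,\eps^{-d'}$. Since $\eps$ is arbitrary, Theorem \ref{converse} applies. The equation it provides satisfies \eqref{structure}, \eqref{data} and \eqref{reaction} with constant $\phi,\psi$ and $e=0$.
\end{proof}

\end{document}
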